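\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\mathrm w}
\newcommand{\En}{\mathcal E}
\newcommand{\app}[1]{\medskip\begin{center}\textbf{#1}\end{center}}

\begin{document}
\title[Sharp wetting singularities]{Sharp wetting singularities for a random line with finite-variance steps in an inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a random line in $\Z_+$ with arbitrary symmetric steps of variance $\sigma^2<\infty$, in a potential satisfying only $n^2V(n)\to-\sigma^2\w$. We obtain exact equivalents for the density of returns and the correlation length $\xi$ at the wetting transition for every $\w\le1/8$, and we also treat the transition $\w\searrow1/8$. Under logarithmic summability conditions we prove all five laws of Lipowsky and Nieuwenhuizen with convergent amplitudes, including $\xi\sim C\exp(2\pi/\sqrt{2\w-1/4})$. The moment conditions on the steps are necessary and sufficient. The tail of the potential alone does not determine the constant $2\pi$.
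\end{abstract}
\maketitle

\section{\textbf{INTRODUCTION and SUMMARY of RESULTS}}

\subsection{Physical background}
A line held at distance $z$ from a wall pays an entropic price of order $z^{-2}$ per unit length. A potential with tail $-\w/z^2$ competes with this price on every scale, so the singularities of the wetting transition depend on $\w$. Lipowsky and Nieuwenhuizen \cite{LN}, after \cite{KL}, solved the Schr\"odinger equation for a square well followed by an exact inverse-square tail. Let $\delta$ be the distance of the contact parameter to its critical value, and put
\[
\nu=\sqrt{1/4-2\w}\quad(\w\le1/8),\qquad \mu=\sqrt{2\w-1/4}\quad(\w\ge1/8).
\]
They found that the parallel correlation length diverges like
\begin{equation}\label{LN}
e^{2\pi/\mu},\qquad e^{D/\delta},\qquad \delta^{-1/\nu},\qquad |\log\delta|/\delta,\qquad 1/\delta
\end{equation}
in the five regimes $\w\searrow1/8$, $\w=1/8$, $-3/8<\w<1/8$, $\w=-3/8$ and $\w<-3/8$.

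Collet, Dunlop and Huillet \cite{CDH} set out to prove \eqref{LN} for random walks in general potentials. For steps $\pm1$ and $V(n)=-\w/n^2+O(n^{-2-\zeta})$ they obtained the density of returns up to constant factors in the third regime, a jump in the fifth, and the absence of a transition for $\w>1/8$. They reached $\w=-3/8$ and $\w=1/8$ in a solvable hypergeometric family. They left open the first regime, its universality, and the justification of the Schr\"odinger equation.

Several other works are close to ours. For steps $\pm1$, the leading asymptotics in Theorem \ref{T1} can also be extracted from Alexander's return-time estimates for Bessel-like walks \cite{Al} and homogeneous pinning theory \cite{Gi}. Analogues for diffusions belong to the Tauberian theory of strings \cite{KW}. Lizama \cite{Li} proved the analogue of the second law, with its prefactor, for nearest-neighbour Laplacians on $\Z^d$, $d\ge3$, with a critical tail and a power remainder. Like that paper and \cite{LN}, we match with a Bessel profile. Damanik and Teschl \cite{DT} count bound states at fixed $\w>1/8$. For general steps, \cite{CMT} gives localization criteria, and truncated moments are a familiar tool for Lamperti's problem \cite{DKW}.

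To our knowledge the following are new: the results for general steps, the sharp moment conditions, and, even for steps $\pm1$, the results for general potentials as $\w\searrow1/8$.

\subsection{Model and summary of results}
Let $J$ have a symmetric law $p$ on $\Z$ whose support generates $\Z$. Put $b_n=e^{V(n)}$. A line $X_0=0$, $X_1,\dots,X_N\in\Z_+$ has weight $\prod_{i=1}^Np(X_i-X_{i-1})/b_{X_i}$. Its endpoint is either free, or tied to $0$ with $N$ even. Throughout we assume
\begin{equation}\label{H}
\sigma^2=\E J^2<\infty,\qquad \lim_{n\to\infty}n^2V(n)=-\sigma^2\w .
\end{equation}
Let $\rho\ge1$ be the norm on $l^2(\Z_+)$ of the transfer matrix $Q_{n,k}=p(k-n)/\sqrt{b_nb_k}$, and set
\[
b_0^c=\sup\{b_0:\rho>1\},\qquad \delta=b_0^c-b_0 .
\]
There is a wetting transition when $b_0^c<\infty$. As in \cite{CDH}, this depends on all of $V$. If $\rho>1$, let $\rho_2$ be the top of the rest of the spectrum. The correlation length is $\xi=1/\log(\rho/\rho_2)$. We write $m$ for the limiting mean density of returns to $0$, and $\sim$ when a ratio tends to $1$.

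$\bullet$ Under \eqref{H} alone, the critical behavior in all five regimes is given by explicit formulas in one sequence, the critical zero-energy solution (Theorems \ref{T1} and \ref{T2}).

$\bullet$ For a class of potentials containing those of \cite{CDH}, the five laws \eqref{LN} hold with convergent amplitudes. The first two hold exactly when $\E J^2\log^3(1+|J|)<\infty$. The next two hold, for $\w\ne0$, exactly when $\E J^2\log(1+|J|)<\infty$. The last always holds (Theorem \ref{T3}).

$\bullet$ The two essential singularities are not consequences of \eqref{H}. The number $\pi$ in the first law can be replaced by the first zero of the Bessel function of any positive order (Corollary \ref{nonuni}).

\subsection{Open problems}
We do not treat asymmetric steps, convergence of the rescaled line as a process, or the question on phase coexistence in \cite{CDH}. At the multicritical point we find the asymptotics of $\log\xi$ (Proposition \ref{cross}), but not the amplitude of $\xi$.

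\subsection{Organization of the paper}
Section 2 collects facts on the transfer matrix. Section 3 reduces its eigenvalue equation to a differential equation. Section 4 gives the results under \eqref{H}, and Section 5 the laws \eqref{LN}. The proofs are in the Appendix, Section 6.

\section{\textbf{TRANSFER MATRIX and DENSITY of RETURNS}}

Sequences on $\Z_+$ are extended by zero to negative integers, and to real arguments by $u(x)=u_{\lfloor x\rfloor}$. Put $(Pu)_n=\E u_{n+J}$ for $n\ge0$. By taking upward steps first, one can join $n$ to $n+1$ inside $[n,\infty)$ by a translate of one fixed path. Hence $P$ is irreducible.

Suppose $Pu=\beta u$ for a bounded sequence $\beta$. If $u>0$, the \emph{$u$-chain} is the reversible chain with transition probabilities $p(k-n)u_k/(\beta_nu_n)$. Expanding the square gives the classical ground-state identity
\begin{equation}\label{gs}
\langle u\chi,(\beta-P)u\chi\rangle=\En_u(\chi):=\tfrac12\sum_{n,k\ge0}p(k-n)u_nu_k(\chi_k-\chi_n)^2 .
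\end{equation}
It holds if $u>0$ and $u\chi\in l^2$, or if $u\in l^2$ and $\chi$ is bounded. If also $Pv=\beta'v$, with $u,v>0$ and $\sum uv<\infty$, the symmetry of $P$ gives
\begin{equation}\label{green}
\sum_n(\beta_n-\beta'_n)u_nv_n=0 .
\end{equation}

\begin{proposition}\label{basic}
(i) The Gibbs potential is $-\log\rho$, and $m=0$ for $b_0>b_0^c$. For $b_0<b_0^c$ there is a unique positive $f\in l^2$ with $f_0=1$ and $Pf=\rho bf$, and
\begin{equation}\label{m}
m=-\frac{\partial\log\rho}{\partial\log b_0}=\frac{b_0}{\sum_n b_nf_n^2}.
\end{equation}

(ii) Let $b_0^c<\infty$, and write $b^c$ for the sequence $b$ with $b_0=b_0^c$. Then $\rho_2=1$ for $b_0<b_0^c$. As $b_0\nearrow b_0^c$, $f$ increases to a solution $h$ of $Ph=b^ch$, and the $h$-chain is recurrent.

(iii) If $u>0$, $u_0=1$, $Pu=bu$ and the $u$-chain is recurrent, then $b_0=b_0^c$ and $u=h$.
\end{proposition}

See Appendix A.1. We call $f$ the ground state and $h$ the critical solution. We use the notation
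\[
\epsilon=\rho-1,\qquad \ell=\frac{\sigma}{\sqrt{2\epsilon}},\qquad T=\log\ell,\qquad \sigma_x^2=\E[J^2;|J|\le x].
\]
By (ii), $\xi=1/\log\rho\sim2\ell^2/\sigma^2$ as $b_0\nearrow b_0^c$.

\section{\textbf{REDUCTION to a SCHR\"ODINGER EQUATION}}

Consider a sequence of triples $(b,\rho,f)$, indexed by a suppressed $j\to\infty$, with $f>0$, $f_0=1$ and $Pf=\rho bf$. We call it \emph{admissible with parameter $\w$} if:
\begin{itemize}
\item each $b_n$ has a positive limit, and $n^2(b_n-1)\to-\sigma^2\w$ as $n,j\to\infty$;
\item either $\rho>1$, $\rho\to1$ and $f\in l^2$, or $\rho\equiv1$, in which case $\ell=T=\infty$.
\end{itemize}
A single positive solution of $Pf=bf$ gives a constant admissible sequence. The estimates below hold for large $j$, with constants independent of $j$.

\begin{lemma}\label{apriori}
An admissible sequence has $\w\le1/8$. For all $M,\kappa>0$ there is $C$ such that
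\begin{gather}
|\log(f_{n+1}/f_n)|\le C/(n+1)\qquad(n\le M\ell),\label{grad}\\
C^{-1}\Big(\frac{x'}x\Big)^{\frac12-\nu-\kappa}\le\frac{f(x')}{f(x)}\le C\Big(\frac{x'}x\Big)^{\frac12+\nu+\kappa}\qquad(1\le x\le x'\le M\ell).\label{potter}
\end{gather}
If $\nu<3/2$ and $\ell<\infty$, then
\begin{equation}\label{tail}
\sup_{n\ge\ell}f_n\le Cf(\ell),\qquad\sum_{n\ge\ell}nf_n\le C\ell^2f(\ell).
\end{equation}
\end{lemma}

For $\nu<3/2$ fix $0<\gamma<\min(1,3/2-\nu)$ and define
\[
\eta(t)=\E\big[J^2e^{-\gamma|t-\log|J||};J\ne0\big].
\]
Finite variance implies that $\eta$ is integrable and tends to $0$. Also $\eta(t+s)\le e^{\gamma|s|}\eta(t)$. The next result is our main tool. It says that, up to an error integrable in $t=\log x$, a local average of $f$ solves $-\frac12\sigma_x^2G''+VG=-\epsilon G$.

\begin{proposition}\label{red}
Take an admissible sequence with $\nu<3/2$. There is a positive $C^1$ function $y$ on a fixed half-line $[t_0,\infty)$, with $y'$ locally absolutely continuous, such that for each $M$, with $x=e^t$ and $t\le T+M$,
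\begin{gather}
y(t)=x^{-1/2}f(x)\big(1+O(\eta(t))\big),\qquad |y'|\le Cy,\label{yf}\\
y''=\Big(\frac14+\frac{2x^2(V(x)+\epsilon)}{\sigma_x^2}+r(t)\Big)y,\qquad\int_t^{t+1}|r|\le C\eta(t).\label{ode}
\end{gather}
For each $t$, $y(t)$ and $y'(t)$ are fixed linear combinations of finitely many $f_n$.
\end{proposition}

\begin{corollary}\label{scal}
Suppose also that $\ell<\infty$. Put $R=y(T)/K_\nu(1)$, where $K_\nu$ is the modified Bessel function. Then $y(T+s)/R\to K_\nu(e^s)$ in $C^1_{\rm loc}(\mathbb R)$. If $\nu<1$, then $f(\ell x)/(R\sqrt\ell)\to\sqrt xK_\nu(x)$ in $L^2(0,\infty)$, and
\begin{equation}\label{norm}
\sum_nb_nf_n^2\sim\tfrac12\Gamma(1+\nu)\Gamma(1-\nu)R^2\ell^2 .
\end{equation}
\end{corollary}

See Appendices A.2 and A.3. In particular, for $\nu<1$ the stationary height law $b_nf_n^2/\sum bf^2$, rescaled by $\ell$, converges to the density proportional to $xK_\nu(x)^2$.

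\section{\textbf{CRITICAL BEHAVIOR for GENERAL POTENTIALS}}

For $\w<1/8$ let $\psi$ be the eventually positive solution, unique up to a factor, of
\[
\tfrac12\sigma_x^2\psi''=V(x)\psi,\qquad x\psi'(x)/\psi(x)\to\tfrac12-\nu .
\]

\begin{theorem}\label{T1}
Assume \eqref{H}. If $\w>1/8$, then $b_0^c=\infty$. If $b_0^c<\infty$, the following hold as $b_0\nearrow b_0^c$.

(i) Let $\w<1/8$ and $\alpha=\min(\nu,1)$. Then
\begin{equation}\label{sub}
\frac{b_0^c}{m}\sim\frac{4^{1-\alpha}\alpha\,\Gamma(2-\alpha)}{\Gamma(\alpha)}\sum_{n\le\ell}b^c_nh_n^2,\qquad m\,\xi\,\delta\to\frac{b_0^c}{\alpha}.
\end{equation}
As functions of $\delta$, $\xi$ and $m$ vary regularly with indices $-1/\alpha$ and $1/\alpha-1$. For $\w<-3/8$ we have $h\in l^2$, so $m$ jumps. For $-3/8\le\w<1/8$ we have $h_n\sim c\,\psi(n)$ with $c>0$.

(ii) Let $\w=1/8$. Then $h_n/\sqrt n$ varies slowly, and
\begin{equation}\label{marg}
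\frac1\delta\sim\frac2{\sigma^2}\sum_{n\le\ell}\frac1{h_n^2},\qquad m\sim\frac{b_0^c\,\sigma^2h(\ell)^2}{\ell\,\xi\,\delta^2}.
\end{equation}
In particular $m$ vanishes faster than any power of $\delta$.
\end{theorem}

See Appendix A.4. At $\w=-3/8$ the transition is therefore of first order if and only if $\int^\infty\psi^2<\infty$.

For the first regime, fix a potential $V$ with parameter $1/8$ and $b_0^c<\infty$, and consider
\begin{equation}\label{family}
V_\w(n)=V(n)-(\w-\tfrac18)U(n)\quad(n\ge1),\qquad n^2U(n)\to\sigma^2 .
\end{equation}
Examples are $U(n)=\sigma^2/n^2$ and $V_\w=8\w V$. In this setting $b_0^c$, $b^c$ and $h$ refer to $V$, while $b$, $\rho$, $f$ and $\xi$ refer to $V_\w$. Choose any positive continuous $\omega$ on $[0,\infty)$ with $\omega(t)\sim e^{-t}h(e^t)^2$, and let
\[
\Lambda(T)=\min\Big\{\int_0^T\omega g'^2\Big/\int_0^T\omega g^2:\ 0\ne g\in H_0^1(0,T)\Big\}.
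\]

\begin{theorem}\label{T2}
Fix $b_0>b_0^c$. As $\w\searrow1/8$ we have $\xi\sim2\ell^2/\sigma^2\to\infty$ and
\[
2\w-\tfrac14\sim\Lambda(\log\ell).
\]
\end{theorem}

\begin{corollary}\label{nonuni}
Let $\tau>0$, and let $z_\tau$ be the first positive zero of the Bessel function of the first kind of order $\tau$. For every step law there is a potential with $n^2V(n)\to-\sigma^2/8$ and $b_0^c<\infty$ such that
\[
\log\xi\sim C\delta^{-1/(2\tau)}\quad(b_0\nearrow b_0^c),\qquad \log\xi\sim2z_\tau/\mu\quad(\w\searrow1/8,\ b_0>b_0^c).
\]
\end{corollary}

See Appendices A.5 and A.6. The laws \eqref{LN} correspond to $\tau=1/2$.

\section{\textbf{The LIPOWSKY--NIEUWENHUIZEN LAWS}}

For $k=1,3$ consider the conditions
\[
(\mathrm V_k)\ \ \sum_{n\ge2}\frac{(\log n)^{k-1}}{n}\,|n^2V(n)+\sigma^2\w|<\infty,\qquad
(\mathrm M_k)\ \ \E J^2\log^k(1+|J|)<\infty .
\]
For the family \eqref{family}, $(\mathrm V_3)$ is required of each $V_\w$. The model of \cite{CDH} satisfies all these conditions.

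\begin{theorem}\label{T3}
Assume \eqref{H} and $b_0^c<\infty$. In line 1 below take the limit of Theorem \ref{T2}, and in the other lines let $b_0\nearrow b_0^c$. In each line there are $C,C'\in(0,\infty)$ such that
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l|l}
&\text{regime}&\text{conditions}&\xi\sim&m\sim\\ \hline
1&\w\searrow1/8&(\mathrm V_3),(\mathrm M_3)&Ce^{2\pi/\mu}&C'e^{-2\pi/\mu}\\
2&\w=1/8&(\mathrm V_3),(\mathrm M_3)&Ce^{D/\delta}&C'\delta^{-2}e^{-D/\delta}\\
3&-3/8<\w<1/8&(\mathrm V_1),(\mathrm M_1)&C\delta^{-1/\nu}&C'\delta^{1/\nu-1}\\
4&\w=-3/8&(\mathrm V_1),(\mathrm M_1)&C|\log\delta|/\delta&C'/|\log\delta|\\
5&\w<-3/8&\text{none}&C/\delta&C'
\end{array}
\]
Here $D=\sigma^2\lim_n h_n^2/n\in(0,\infty)$. For $\w=0$ the condition $(\mathrm M_1)$ is not needed. In every other case of lines 1--4, if $(\mathrm V_k)$ holds and $(\mathrm M_k)$ fails, then the conclusion of that line is false.
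\end{theorem}

The first two laws are joined through the multicritical point as follows.

\begin{proposition}\label{cross}
Assume $(\mathrm V_3)$ and $(\mathrm M_3)$ for the family \eqref{family}. If $\w\searrow1/8$ and $\delta\to0$, with $\delta$ of either sign, then
\[
\log\xi\sim\frac2\mu\operatorname{arccot}\frac{2\delta}{D\mu},
\]
where $\operatorname{arccot}$ takes values in $(0,\pi)$. In particular $\log\xi\sim\pi/\mu$ when $b_0=b_0^c$.
\end{proposition}

See Appendices A.7--A.9.

\section{\textbf{APPENDIX: PROOFS}}

Let $(S_i)$ be the walk on $\Z$ with step law $p$, and $\tau_k$ its hitting time of $k$. Besides Karamata's integration theorem and the elementary theory of regular variation \cite[Ch.~1]{BGT}, we use three classical facts.

(F1) The strict ladder heights of a centered walk of finite variance have finite mean \cite[XVIII.5]{Fe}.

(F2) An irreducible reversible chain is recurrent if and only if there are finitely supported $\phi$ with $\phi_0=1$ and arbitrarily small Dirichlet energy \cite[\S2]{Wo}.

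(F3) If $q(t)\to\nu^2>0$, then $u''=qu$ has a solution with $u'/u\to-\nu$, unique up to a factor. If moreover $q-q_1$ is integrable and $q_1$ has bounded variation, then $u\sim C\exp(-\int^t\sqrt{q_1})$. These are the theorems of Perron and Levinson \cite[Ch.~IV]{Co}.

\app{A.1 PROOF of PROPOSITION \ref{basic}}

The operator $Q$ is a compact perturbation of the Toeplitz operator $P$, whose essential spectrum has maximum $1$. So $\rho\ge1$, and if $\rho>1$ it is an isolated simple eigenvalue with a positive eigenvector $\sqrt b f$. Moreover $\rho$ is continuous and nonincreasing in $b_0$, and tends to infinity as $b_0\to0$.

The bridge partition function is $Q^N_{0,0}$. It has growth rate $\rho$ by the spectral theorem and irreducibility. For the free endpoint choose $n_0$ with $b_n^{-1}\le1+\kappa$ for $n>n_0$. Decomposing at the last visit to $[0,n_0]$ bounds the partition function by $CN\max(\rho,1+\kappa)^N$, so the rate is again $\rho$. The logarithm of the partition function is convex in $\log b_0$, and its derivative is minus the mean number of returns. This and first-order perturbation theory give (i).

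On sequences vanishing at $0$ the quadratic form of $Q$ does not depend on $b_0$. If $b_0^c<\infty$, it is therefore bounded by $1$, and min-max gives $\rho_2=1$.

The $f$-chain has the finite reversible measure $bf^2$, so it hits $0$ almost surely. This statement is equivalent to
\[
f_n=\E_n\Big[\prod_{i<\tau_0}(\rho b_{S_i})^{-1};\ S_i>0\text{ for }i<\tau_0\Big].
\]
Thus $f$ increases as $\rho\searrow1$. It stays bounded at each site, by irreducibility and $p(k-n)f_k\le\rho b_nf_n$. By monotone convergence, $h$ solves $Ph=b^ch$ and satisfies the same formula with $\rho=1$. Hence the $h$-chain is recurrent.

In (iii), identity \eqref{gs} gives $\rho=1$, so $b_0^c<\infty$. By recurrence $u$ is given by the same formula as $h$. Finally $b_0=(Pu)_0=b_0^c$. \qed

\app{A.2 PROOF of LEMMA \ref{apriori}}

\emph{Gradient bound.} Since $1-\E\cos\theta J\le\sigma^2\theta^2/2$, Fourier inversion gives $\sum_is^i\mathbb P_0(S_i=0)\ge c(1-s)^{-1/2}$. The first return time $\tau^+$ therefore satisfies $\E(1-s^{\tau^+})\le C\sqrt{1-s}$. The walk visits $1$ before returning with positive probability, so taking $s=1-n^{-2}$ gives
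\[
\E_{\pm1}[\tau_0\wedge n^2]\le Cn .
\]
Let $n\le M\ell$ be large and $\{k,k'\}=\{n,n+1\}$. Start the walk at $k'$, and put $\tau=\tau_k\wedge n^2$. By Markov's and Doob's inequalities, with probability at least $1-C/n$ we have $\tau=\tau_k$ and the walk stays above $n/2$ until $\tau$. Above $n/2$ we have $\rho b\le e^{C/n^2}$, so $e^{-Ci/n^2}f(S_i)$, stopped on leaving that region, is a nonnegative supermartingale. Therefore
\[
f_{k'}\ge f_k\big(1-C/n-C\,\E\tau/n^2\big)\ge f_k(1-C'/n).
\]
Irreducibility handles bounded $n$. This proves \eqref{grad}.

\emph{Power bounds.} For $\phi\in C_c^\infty(0,\infty)$, as $N\to\infty$,
\begin{equation}\label{gen}
N^2\E[\phi(x+J/N)-\phi(x)]=\tfrac12\E\Big[J^2\!\int(1-|s|)_+\phi''(x+sJ/N)\,ds\Big]\to\tfrac12\sigma^2\phi''(x),
\end{equation}
uniformly and in $L^2$, by dominated convergence. Let $N\to\infty$ along a subsequence with $N/\ell\to0$. By \eqref{grad} we may assume that $f(Nx)/f(N)$ converges locally uniformly on $(0,\infty)$ to a positive continuous $\Phi$.

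Test $Pf=\rho bf$ against $\phi(\cdot/N)$ with $\phi\ge0$. The left side of \eqref{gen} is nonnegative outside the support of $\phi$, so $\Phi''\le-2\w x^{-2}\Phi$ in distributions. Hence $Y(t)=e^{-t/2}\Phi(e^t)$ is positive on $\mathbb R$ and $Y''\le(\frac14-2\w)Y$.

A positive concave function on $\mathbb R$ is constant. So $\w>1/8$ is impossible, and $\Phi(x)=\sqrt x$ if $\w=1/8$. If $\nu>0$, then $e^{\pm\nu t}Y$ is a positive concave function of $e^{\pm2\nu t}\in(0,\infty)$, hence a nondecreasing one. In all cases $2^{1/2-\nu}\le\Phi(2)\le2^{1/2+\nu}$.

It follows that for some $M'$ and all large $j$, the ratio $f(2N)/f(N)$ lies between $2^{1/2-\nu-\kappa}$ and $2^{1/2+\nu+\kappa}$ whenever $M'\le N\le\ell/M'$. Iteration and \eqref{grad} give \eqref{potter}.

\emph{Tail bounds.} Take $L=\lceil M\ell\rceil$, with $M$ so large that $\rho b_n-1\ge\epsilon/2$ for $n\ge L$. Since $\nu<3/2$, \eqref{potter} gives $\sum_{n\le L}f_n\le CLf_L$. Splitting at $L/2$, we get for every nonincreasing summable sequence $c_i\ge0$
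\begin{equation}\label{mono}
\sum_{n\le L}c_{L-n}f_n\le Cf_L\sum_ic_i .
\end{equation}
Above $L$, the sequence $f$ is bounded and subharmonic for the walk. Started above $L$, the walk first enters $(-\infty,L]$ at $L-i$ with probability at most $\mathbb P(H>i)$, where $H$ is a strict ladder height. This follows by summing over the last ladder point above $L$. Optional stopping, (F1) and \eqref{mono} give the first bound in \eqref{tail}.

Next put $F_n=\sum_{i\in\Z}\E(J-|i|)_+\,f_{n+i}$. The kernel is summable, so $F_n\to0$. By \eqref{mono} and the first bound, $F_L\le Cf_L$. Also $F_{n+1}+F_{n-1}-2F_n=(Pf-f)_n$. Summing twice,
\[
F_L=\sum_{n>L}(n-L)(\rho b_n-1)f_n\ge\frac\epsilon2\sum_{n>L}(n-L)f_n .
\]
This gives the second bound. \qed

\app{A.3 PROOFS of PROPOSITION \ref{red} and COROLLARY \ref{scal}}

For integers $k\ge1$, and for powers $N$ of $2$ with $\sigma_N>0$, define
\[
A_k(x)=k^{-2}\int(k-|s|)_+f(x+s)\,ds,\qquad G_N=\sigma_N^{-2}\E[J^2A_{|J|};0<|J|\le N].
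\]
Almost everywhere $k^2A_k''(x)=f(x+k)+f(x-k)-2f(x)$. Hence
\begin{equation}\label{GN}
\tfrac12\sigma_N^2G_N''(x)=(\rho b(x)-1)f(x)-\E[f(x+J)-f(x);|J|>N].
\end{equation}
Fix a smooth $\varphi:[4,8]\to[0,1]$, equal to $0$ near $4$ and to $1$ near $8$. On $[4N,8N]$ set
\[
G=G_N+\varphi(x/N)(G_{2N}-G_N),\qquad y(t)=e^{-t/2}G(e^t).
\]
The definitions on consecutive blocks fit together. We estimate on one block with $N\le C\ell$, writing $\eta=\eta(\log N)$.

By \eqref{grad}, for $k\le2N$ the function $A_k$ is comparable to $f$, with $|A_k-f|\le Ckf/N$ and $|A_k'|\le Cf/N$. Since $\E[|J|^3;|J|\le2N]\le CN\eta$, we obtain \eqref{yf}.

We have $\sigma_{8N}^2-\sigma_N^2\le C\eta$. So $G_N$ and $G_{2N}$ are averages of the $A_k$ whose weights differ by $O(\eta)$ in total variation. Thus
\[
|G_{2N}-G_N|+N|G_{2N}'-G_N'|\le C\eta f,
\]
and the terms of $G''$ containing derivatives of $\varphi$ are $O(\eta f/N^2)$.

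For $|k|>N$, \eqref{potter} and \eqref{tail} give
\[
\int_{4N}^{8N}f(x+k)\,dx\le CNf(N)(|k|/N)^{2-\gamma}.
\]
For $k>0$ this uses $\frac12+\nu<2-\gamma$, and for $k<0$ it uses $\int_0^{8N}f\le CNf(N)$. Therefore the last term of \eqref{GN}, at level $N$ or $2N$, has $L^1$ norm at most $C\eta f(N)/N$ on the block.

Finally $\rho b-1=V+\epsilon+O(N^{-4})=O(N^{-2})$. In the main term, replacing $f$ by $G$ and $\sigma_N,\sigma_{2N}$ by $\sigma_x$ costs $O(\eta f/N^2)$. Altogether
\[
\int_{4N}^{8N}\big|G''-2\sigma_x^{-2}(V+\epsilon)G\big|\,dx\le C\eta f(N)/N .
\]
Since $y''/y=\frac14+x^2G''/G$, this proves \eqref{ode}.

For the corollary, \eqref{yf} and \eqref{ode} show that $y(T+\cdot)/R$ is relatively compact in $C^1_{\rm loc}$, and that its limits solve $Y''=(\nu^2+e^{2s})Y$. By \eqref{tail} a limit is bounded at $+\infty$, so it equals $K_\nu(e^s)$. For $\nu<1$, the contributions of small and large $x$ to the $L^2$ norm are uniformly small, by \eqref{potter} and \eqref{tail}. Lastly $\int_0^\infty xK_\nu(x)^2dx=\frac12\Gamma(1+\nu)\Gamma(1-\nu)$. \qed

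\app{A.4 PROOF of THEOREM \ref{T1}}

If $b_0^c<\infty$, then $(b^c,1,h)$ is admissible, so $\w\le1/8$. The ground states along any sequence $b_0\nearrow b_0^c$ are admissible too. By \eqref{m},
\begin{equation}\label{ddelta}
\frac{d\delta}{d\log\rho}=\sum_nb_nf_n^2 .
\end{equation}

\emph{The case $0<\nu<3/2$.} Write $\psi(x)=\sqrt x\,u(\log x)$. Then $u$ is the solution in (F3) for $q=\frac14+2x^2V(x)/\sigma_x^2$. The ratio $v=y/u$ satisfies $(u^2v')'=\tilde r u^2v$, with $\tilde r=r+O(e^{2(t-T)})$. For $M\le t\le T_1=T-M$,
\[
v(t)=v(T_1)-v'(T_1)I(t,T_1)+\int_t^{T_1}I(t,s)\tilde r(s)v(s)\,ds,\qquad I(t,s)=u(s)^2\int_t^su^{-2}.
\]
For large $M$ we have $u'/u\le-\nu/2$ on $[M,\infty)$, so $I\le1/\nu$. Let $j\to\infty$ and then $M\to\infty$. Then $\int_M^{T_1}|\tilde r|\to0$, and $v'(T_1)/v(T_1)\to0$ by Corollary \ref{scal}. Hence $v/v(T_1)\to1$ uniformly on $[M,T_1]$.

Since $f\to h$ pointwise, Cauchy's criterion shows that $h_n/\psi(n)$ has a positive finite limit. It then follows that
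\begin{equation}\label{fh}
\lim_{M\to\infty}\limsup_{j}\sup_{n\le\ell/M}|f_n/h_n-1|=0 .
\end{equation}
Comparing with $K_\nu(x)\sim2^{\nu-1}\Gamma(\nu)x^{-\nu}$ at $0$ gives $R\sqrt\ell\sim2^{1-\nu}h(\ell)/\Gamma(\nu)$.

For $\nu<1$, the first part of \eqref{sub} now follows from \eqref{norm} and $\sum_{n\le\ell}h_n^2\sim\ell h(\ell)^2/(2-2\nu)$. For $\nu=1$, the sum $\sum_{n\le\ell}b_n^ch_n^2$ varies slowly and $\ell h(\ell)^2$ is negligible compared with it. The claim then follows from \eqref{fh}, \eqref{tail} and $f\le h$. For $\nu>1$ we have $h\in l^2$, and monotone convergence applies.

\emph{The case $\nu\ge3/2$.} The potential $\tilde V(n)=\sigma^2/(2n^2)$ is positive, so it has a transition. It has $\tilde\nu=\sqrt5/2\in(1,3/2)$, so $\tilde h\in l^2$. We have $V\ge\tilde V$ beyond some $n_0$, so there $\tilde h/f$ is superharmonic for the recurrent $f$-chain. Thus $\tilde h/f\ge\min_{n\le n_0}\tilde h_n/h_n$. Again $h\in l^2$, and monotone convergence applies.

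For every $\nu>0$ we have shown that the right side of \eqref{ddelta} varies regularly in $\log\rho=1/\xi$, with index $\alpha-1$. Karamata's theorem gives $\delta\sim\sum bf^2/(\alpha\xi)$. This is the second part of \eqref{sub}, and inversion gives the indices.

\emph{The case $\nu=0$.} In A.2 we found $\Phi(x)=\sqrt x$, so $h_n/\sqrt n$ varies slowly. By Corollary \ref{scal}, \eqref{potter}, \eqref{tail} and $\int_0^\infty xK_0(x)\,dx=1$,
\begin{equation}\label{pair}
\epsilon\sum_nb_nf_nh_n\sim\tfrac12\sigma^2R\sqrt{\omega(T)},
\end{equation}
where $\omega(T)\sim h(\ell)^2/\ell$. By \eqref{green} the left side equals $\delta$. Eliminating $R$ from \eqref{norm} gives $\sum bf^2\sim\delta^2\xi/(\sigma^2\omega(T))$, which is the formula for $m$. As $d\log\rho/dT\sim-2/\xi$, \eqref{ddelta} becomes
\[
\frac{d}{dT}\frac1\delta\sim\frac2{\sigma^2\omega(T)} .
\]
Since $1/\delta\to\infty$, integration proves \eqref{marg} and shows that $\int^\infty dt/\omega=\infty$. Finally $\delta=\ell^{o(1)}$ and $m=\ell^{-2+o(1)}$. \qed

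\app{A.5 The SPECTRAL GAP}

\begin{lemma}\label{gap}
For an admissible sequence of ground states with parameter $1/8$, we have $\rho_2-1=o(\epsilon)$. Hence $\xi\sim2\ell^2/\sigma^2$.
\end{lemma}

\begin{proof}
Suppose that $(\rho_2-1)/\epsilon\to\vartheta^2>0$ along a subsequence. There is then a real $g\in l^2$ with $Pg=\rho_2bg$, $\sum bfg=0$ and $\sum bg^2=\ell f(\ell)^2$. By \eqref{gen}, any weak $L^2$ limit of $g(\ell x)/f(\ell)$ solves $\Phi''=(\vartheta^2-\frac1{4x^2})\Phi$. It is thus a multiple of $\sqrt xK_0(\vartheta x)$. By Corollary \ref{scal} it is orthogonal to $\sqrt xK_0(x)$, so it vanishes.

Let $\chi=g/f$. By \eqref{gs}, $\En_f(\chi)\le Cf(\ell)^2/\ell$. Join each $i$ to $i+1$ by the fixed path of Section 2, and note that $f_n\le Cf_i$ for $n\le i\le 2M\ell$ by \eqref{potter}. Cauchy--Schwarz gives
\[
f_n^2(\chi_k-\chi_n)^2\le Cf(\ell)^2(k-n)/\ell\qquad(n\le k\le M\ell).
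\]
Together with the weak convergence, this shows that $\chi(\ell x)\to0$ locally uniformly on $(0,\infty)$, and that $|g|\le Cf(\ell)$ on $[0,\ell]$. So $\sum_{n\le M\ell}g_n^2=o(\|g\|^2)$ for every $M$.

Now apply \eqref{gs} with $u=g$ and a cutoff that rises linearly from $0$ at $M\ell/2$ to $1$ at $M\ell$. For large $M$, we have $\rho_2b_n-1\ge\vartheta^2\epsilon/2$ on its support. Since $\|P\|\le1$,
\[
\tfrac12\vartheta^2\epsilon\sum_{n\ge M\ell}g_n^2\le4M^{-2}\epsilon\|g\|^2 .
\]
For large $M$ the two estimates contradict each other.
\end{proof}

\app{A.6 PROOFS of THEOREM \ref{T2} and COROLLARY \ref{nonuni}}

We have $\rho>1$ by Theorem \ref{T1}, and $\rho\to1$ by norm continuity. So the ground states are admissible with parameter $1/8$, and Lemma \ref{gap} applies. For $n\ge1$ put $d_n=b_n^c-b_n$. Uniformly in $\w$ near $1/8$,
\begin{equation}\label{dn}
2n^2d_n/(\sigma^2\mu^2)\ \text{ is bounded and tends to $1$ as }n\to\infty .
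\end{equation}
The operator $\rho b-P$ is nonnegative and annihilates $f$. So by \eqref{gs}, if $h\chi\in l^2$,
\begin{equation}\label{var}
\sum_{n\ge1}d_nh_n^2\chi_n^2\le\En_h(\chi)+(b_0-b_0^c)\chi_0^2+\epsilon\sum_nb_nh_n^2\chi_n^2,
\end{equation}
with equality for $\chi=f/h$.

\emph{Upper bound on $\mu$.} By Cauchy--Schwarz,
\begin{equation}\label{cond}
\En_h(\chi)\le\sum_nc_n(\chi_{n+1}-\chi_n)^2,\qquad c_n=\sum_{i\ge1}ip(i)\sum_{n-i<k\le n}h_kh_{k+i}\sim\tfrac12\sigma^2h_n^2 .
\end{equation}
Indeed $h$ varies regularly with index $1/2$, so the inner sum divided by $h_n^2$ tends to $i$ and is at most $Ci$.

Since $\omega(t+s)/\omega(t)\to1$ locally uniformly in $s$, we have $\Lambda=\Lambda(T)\to0$. Let $g\ge0$ be the minimizer with $\int\omega g'^2=1$, extended by zero. Let $a_0,a_1$ be the values of $|\omega g'|$ at $0$ and $T$. The equation $(\omega g')'=-\Lambda\omega g$ gives
\[
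g(t)\le a_0\int_0^t\omega^{-1},\qquad g(t)\le a_1\int_t^T\omega^{-1}.
\]
Reinserting these bounds gives $|\omega g'|\sim a_0$ on $[0,M]$ and $|\omega g'|\sim a_1$ on $[T-M,T]$, for every $M$. By the normalization and $\int^\infty\omega^{-1}=\infty$, it follows that $a_0\to0$ and $a_1^2/\omega(T)\to0$.

Take $\chi_0=0$ and $\chi_n=g(\log n)$. Then $\En_h(\chi)\le\frac12\sigma^2+o(1)$ by \eqref{cond}, because bounded $t$ contribute $o(1)$. The last term of \eqref{var} is $O(a_1^2/\omega(T))=o(1)$. The functions $\chi(e^t)$ and $g(t)$ differ by $O(1)$ in $L^2(\omega\,dt)$, while $\int\omega g^2=1/\Lambda\to\infty$. So by \eqref{dn} the left side of \eqref{var} is equivalent to $\sigma^2\mu^2/(2\Lambda)$. Hence $\mu^2\le(1+o(1))\Lambda$.

\emph{Lower bound on $\mu$.} Let $\chi=f/h$ and $\En=\En_h(\chi)$. Equality in \eqref{var} gives $\En\le\sum_{n\ge1} d_nf_n^2$. For finitely supported $\phi$ with $\phi_0=1$, the bilinear form satisfies
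\[
\En_h(\chi,\phi)=\sum_n(b^c_n-\rho b_n)f_nh_n\phi_n\to b_0^c-b_0\ne0 .
\]
By (F2) and Cauchy--Schwarz, $\En\to\infty$.

Fix $\kappa>0$. Let $\bar\chi(x)$ be the mean of $\chi$ over $[x,x+M!]$, and put $g(t)=\bar\chi(e^t)$. For $1\le k\le M$, the quantity $k\bar\chi'(x)$ is the mean of the increments $\chi(x+ik+k)-\chi(x+ik)$ over $0\le i<M!/k$. Apply Jensen's inequality, multiply by $p(k)h(x)^2$, integrate and sum over $k$. Taking $M$ and then $t_1$ large, we obtain
\[
\tfrac12\sigma^2\int_{t_1}^T\omega g'^2\le(1+\kappa)\En .
\]
By Corollary \ref{scal}, $\sqrt{\omega(T)}\,g(T+s)/R\to K_0(e^s)$. The derivative of this limit is not square integrable at $-\infty$, so $R^2=o(\En)$. Also, for $t_1$ large, \eqref{dn}, \eqref{grad} and \eqref{tail} give
\[
\En\le\tfrac12\sigma^2\mu^2\Big((1+\kappa)\int_{t_1}^T\omega g^2+O(1+R^2)\Big).
\]
Replace $g$ by affine functions on $[t_1,t_1+1]$ and $[T-1,T]$, so that it vanishes at $t_1$ and $T$, and extend it by zero. This increases $\int\omega g'^2$ and decreases $\int\omega g^2$ by at most $O(1+R^2)=o(\En)$. Hence $\Lambda\le((1+\kappa)^2+o(1))\mu^2$, and the theorem follows.

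\emph{The corollary.} Let $u_n=\sqrt{n+1}\,(\log(n+e))^{1/2-\tau}$ and $b=Pu/u$. For $|J|\le n/2$ use Taylor's formula and symmetry. For $|J|>n/2$ use $|u_{n+J}-u_n|\le Cu_nJ^2/n^2$. Dominated convergence gives $n^2V(n)\to-\sigma^2/8$.

The bound \eqref{cond} applies to $u$, and $\sum u_n^{-2}=\infty$. So the $u$-chain is recurrent by (F2), and $u=h$ by Proposition \ref{basic}(iii). Now \eqref{marg} gives $1/\delta\sim T^{2\tau}/(\tau\sigma^2)$.

We may take $\omega=s^{1-2\tau}$ with $s=1+t$. The minimizer is then $s^\tau$ times a Bessel function of order $\tau$ and argument $\sqrt\Lambda s$. It vanishes at $s=1$ and $\Lambda\to0$, so the relative coefficient of the function of the second kind tends to $0$. Its next zero is at $s=1+T$, whence $\sqrt\Lambda\,T\to z_\tau$. In both limits $\log\xi\sim2T$. \qed

\app{A.7 PROOF of THEOREM \ref{T3}, LINES 3--5}

Line 5 is contained in Theorem \ref{T1}. Under $(\mathrm V_1)$, (F3) applies with the monotone function $q_1=\nu^2-2\w(\sigma^2/\sigma_x^2-1)$. Thus
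\[
h(x)\sim Cx^{1/2-\nu}L(x),\qquad\log L(x)=\int^{\log x}(\nu-\sqrt{q_1})\,dt .
\]
If $\w=0$, then $L$ is constant. Otherwise the integrand is $(1+o(1))\w(\sigma^2-\sigma_x^2)/(\nu\sigma^2)$, and
\[
\int_0^\infty(\sigma^2-\sigma_{e^t}^2)\,dt=\E[J^2\log|J|;J\ne0].
\]
So $L$ has a positive finite limit under $(\mathrm M_1)$. If $(\mathrm M_1)$ fails, then $L\to\infty$ for $\w>0$ and $L\to0$ for $\w<0$.

For $\nu<1$, \eqref{sub} gives $\delta\xi^\nu\sim CL(\ell)^2$. For $\nu=1$, it gives $\delta\xi\sim C\log\xi$ if $L$ has a positive limit, and $\delta\xi=o(\log\xi)$ if $L\to0$. Together with $m\xi\delta\to b_0^c/\nu$, this proves lines 3 and 4 and their converses. \qed

\app{A.8 PROOFS of LINES 1--2 and PROPOSITION \ref{cross}}

Consider ground states for the family \eqref{family}, with $\w\ge1/8$, $\w\to1/8$, and $b_0$ tending to a limit $\bar b_0\ge b_0^c$. For line 2 we take $U(n)=\sigma^2/n^2$. By Lemma \ref{apriori}, $f_n\le C(1+n)$. So along a subsequence $f$ converges to a positive solution $\bar h$ of the equation with $\rho=1$, potential $V$ and contact parameter $\bar b_0$. Write $\bar y$ and $y_c$ for the functions that Proposition \ref{red} attaches to $\bar h$ and $h$.

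The ratio $\bar h/h$ is harmonic off $0$ for the recurrent $h$-chain, so if it is bounded it equals $1$. Therefore
\begin{equation}\label{unb}
\bar h/h\text{ is unbounded whenever }\bar b_0>b_0^c .
\end{equation}
So far only \eqref{H} has been used.

Write \eqref{ode} as $y''=(W-\mu^2)y$. On $[t_0,T]$,
\begin{equation}\label{W}
W=-\bar q+r+O\big(|x^2V_\w(x)+\sigma^2\w|+e^{2(t-T)}\big),\qquad\bar q=2\w(\sigma^2/\sigma_x^2-1)\ge0 .
\end{equation}
Under $(\mathrm V_3)$ and $(\mathrm M_3)$ we have $t^2\eta(t)\to0$ and
\begin{equation}\label{small}
\lim_{M\to\infty}\limsup_j\int_M^{T-M}\min(t,T-t)^2|W|\,dt=0 .
\end{equation}

\emph{Variation of constants.} Let $Y_t$ be the solution of $Y''=-\mu^2Y$ tangent to $y$ at $t$. Put $A(t)=Y_t'(0)$ and $B(t)=Y_t(0)$. Then
\[
|A'|\le|W|y,\qquad|B'|\le t|W|y,\qquad y\le t|A|+|B| .
\]
By Gronwall's lemma, on an interval in $[1,\infty)$ where $\int t^2|W|$ is small, the relative change of the vector $(A,B)$ is $O(\int t^2|W|)$.

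First apply this to $\bar y$, for which $\mu=0$ and $T=\infty$. The vector has a limit $(A,B)\ne(0,0)$, and $A(t)-A=o(1/t)$. If $A=0$, then $\bar y$ is bounded and the errors improve by a factor $t$. Thus
\begin{equation}\label{zero}
\frac{\bar h_n}{\sqrt n}=A\log n+B+o(1),\qquad\frac{\bar h_n}{\sqrt n}=B+o\Big(\frac1{\log n}\Big)\ \text{ if }A=0 .
\end{equation}
For two positive solutions with the same $\bar b_0$, one of the two ratios therefore has a finite limit at infinity. This ratio is harmonic for an irreducible chain and attains an extremum, so it is constant. Hence $\bar h$ is unique, and $f\to\bar h$ along the whole sequence.

Now let $Y=Y_{T/2}$. Apply the estimate to $y$ on $[M,T/2]$, and on $[T/2,T-M]$ in the variable $T-t$. At the right end use Corollary \ref{scal} and the differentiable expansion $K_0(e^{-s})=s+c_0+O(se^{-2s})$, where $c_0$ is a constant. By \eqref{small},
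\begin{equation}\label{match}
(Y(0),Y'(0))\to(B,A),\qquad R^{-1}(Y(T),Y'(T))\to(c_0,-1).
\end{equation}
The same estimates give
\begin{equation}\label{yY}
|y-Y|(t)\le C\int_t^{T/2}s^2|W|\,ds\ \text{ on }[t_0,T/2],\qquad|y-Y|\le CR\ \text{ on }[T/2,T].
\end{equation}
Since $Y'^2+\mu^2Y^2$ is constant, \eqref{match} implies
\begin{equation}\label{R}
R^2\sim Y'(0)^2+\mu^2Y(0)^2 .
\end{equation}

Finally let $S=T-t_0$ and $\phi(t)=\sin(\pi(t-t_0)/S)$. As $y>0$,
\[
\int_{t_0}^T\big(\phi'^2+(W-\mu^2)\phi^2\big)=\int_{t_0}^Ty^2\big((\phi/y)'\big)^2\ge0,
\]
that is,
\begin{equation}\label{sturm}
S(\mu^2S^2-\pi^2)\le2S^2\int_{t_0}^TW\phi^2 .
\end{equation}
The right side is bounded by \eqref{small}. Hence $\mu T\le\pi+o(1)$.

\emph{The critical solution.} Take $\mu=0$ and $b_0\nearrow b_0^c$, so that $\bar h=h$. Then $Y'$ is constant, and \eqref{match} gives $A\le0$. Positivity forces $A=0$. So
\[
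h_n=\sqrt n\,\big(B_c+o(1/\log n)\big),\qquad B_c>0,\qquad D=\sigma^2B_c^2 .
\]
By \eqref{unb}, $A>0$ whenever $\bar b_0>b_0^c$.

\emph{Line 1.} Here $A>0$, and $R\to A$ by \eqref{R}. By \eqref{match},
\[
Y(t)=(A+o(1))\,\mu^{-1}\sin\mu(t+t_*),\qquad t_*\to B/A .
\]
The conditions at $T$ read $\cos\mu(T+t_*)\to-1$ and $\mu^{-1}\sin\mu(T+t_*)\to c_0$. As $\mu T\le\pi+o(1)$, they give
\[
T=\pi/\mu-B/A-c_0+o(1).
\]
Now $\xi\sim2e^{2T}/\sigma^2$ by Lemma \ref{gap}, and $m\sim2b_0A^{-2}e^{-2T}$ by \eqref{norm}.

\emph{Line 2.} Fix some $\bar b_0>b_0^c$ and its solution $\bar h$. Let $\w=1/8$ and $b_0\nearrow b_0^c$. Apply \eqref{green} to the pairs $(f,\bar h)$ and $(f,h)$, and divide:
\begin{equation}\label{ratio}
1+\frac{\bar b_0-b_0^c}{\delta}=\frac{\sum_nb_nf_nh_n\,(\bar h_n/h_n)}{\sum_nb_nf_nh_n}.
\end{equation}
Under the probability weights proportional to $bfh$, the law of $(n+1)/\ell$ converges to $xK_0(x)\,dx$. Its logarithm is uniformly integrable, by \eqref{potter} and \eqref{tail}. By \eqref{zero}, $\bar h_n/h_n=(A\log n+B)/B_c+o(1)$. So the right side of \eqref{ratio} is $AT/B_c+\text{const}+o(1)$.

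Also $2T\sim D/\delta$ by \eqref{marg}. Hence $2T=D/\delta+\text{const}+o(1)$, which gives $\xi$. The formula for $m$ follows from \eqref{marg}.

\emph{Proposition \ref{cross}.} Now $\bar h=h$. By \eqref{R}, $R\to0$, $R\ge c\mu$ and $Y'(0)=O(R)$. By \eqref{yY}, $\int_{t_0}^Ty=\int_0^TY+o(T)$. Moreover $\mu^2T=O(R)$ and
\[
\mu^2\int_0^TY=Y'(0)-Y'(T)=Y'(0)+R+o(R).
\]
With \eqref{dn} and \eqref{tail}, this gives
\[
\sum_{n\ge1}d_nf_nh_n=\tfrac12\sigma^2B_c\,(Y'(0)+R)+o(R).
\]
By \eqref{green}, $\delta+\sum_{n\ge1}d_nf_nh_n=\epsilon\sum bfh$. The right side is equivalent to $\frac12\sigma^2B_cR$, exactly as in \eqref{pair}. Therefore $Y'(0)=-2\delta B_c/D+o(R)$.

By \eqref{match}, $Y(t)=R_1\mu^{-1}\sin\mu(T_1-t)$ with $R_1\sim R$ and $T_1=T+O(1)$. Evaluating at $0$,
\[
R_1\sin\mu T_1\sim\mu B_c,\qquad R_1\cos\mu T_1=2\delta B_c/D+o(R_1).
\]
The sine is positive and $\mu T_1\le\pi+o(1)$, so $\mu T_1\in(0,\pi)$. Thus $\mu T_1\sim\operatorname{arccot}(2\delta/(D\mu))$, and Lemma \ref{gap} concludes the proof. \qed

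\app{A.9 NECESSITY of $(\mathrm M_3)$}

Assume that $(\mathrm V_3)$ holds and $(\mathrm M_3)$ fails. Put $\mathfrak m_k(T)=\E[J^2\min(\log|J|,T)^k;J\ne0]$. By Fubini's theorem, for $k=1,2$,
\begin{equation}\label{fub}
\int_{t_0}^{T/2}(t-t_0)^k\bar q\,dt\ge c\,\mathfrak m_{k+1}(T)-C,\qquad\int_0^{2T}t^k\eta\,dt\le C(1+\mathfrak m_k(T)).
\end{equation}
By H\"older's inequality, $\mathfrak m_k\le C\mathfrak m_{k+1}^{k/(k+1)}$.

\emph{Line 1.} Formulas \eqref{W} and \eqref{sturm} remain valid. By \eqref{fub}, the right side of \eqref{sturm} is at most $C+C\mathfrak m_2-c\,\mathfrak m_3$, which tends to $-\infty$. Hence $\mu S<\pi$ and
\[
\pi/\mu-S\ge S(\pi-\mu S)/\pi\to\infty .
\]
Therefore $\xi=o(e^{2\pi/\mu})$.

\emph{Line 2.} Suppose that its conclusion holds, for some $D>0$. By \eqref{marg}, $y_c$ tends to some $B_c>0$. Integrate $y_c''=Wy_c$ against $t\varphi(t/T)$, where $\varphi\ge0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. The left side stays bounded after two integrations by parts. So \eqref{fub} gives $\mathfrak m_2\le C+C\mathfrak m_1$, and $\mathfrak m_2$ is bounded.

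It follows that $\int^\infty t\bar q<\infty$, and that $\int^\infty t^2|W+\bar q|<\infty$ for both $y_c$ and $\bar y$. Here $\bar y$ belongs to a fixed $\bar b_0>b_0^c$. In particular $\bar y=O(t)$, and
\[
B_c-y_c(t)=-\int_t^\infty(s-t)Wy_c\,ds .
\]
Since $\int^\infty t^2\bar q=\infty$, this is a nonnegative nonintegrable function plus an integrable one. Hence $\lambda(t)=\int_{t_0}^t(y_c^{-2}-B_c^{-2})$ tends to $+\infty$, while $\lambda(t)=o(t)$.

In the derivative of the Wronskian $\bar y'y_c-\bar yy_c'$, the terms with $\bar q$ cancel. So the Wronskian is a constant $a$ plus an integrable function, and
\[
\bar y/y_c=a\big(tB_c^{-2}+\lambda(t)\big)+O(1).
\]
As $t\eta(t)\to0$, the same formula holds for $\bar h(e^t)/h(e^t)$. By \eqref{unb}, $a>0$. Now \eqref{ratio} gives $1/\delta=c\,(T+B_c^2\lambda(T))+O(1)$ with $c>0$. This is incompatible with $2T=D/\delta+O(1)$. \qed

\begin{thebibliography}{99}
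\bibitem{Al} Alexander, K. S. Excursions and local limit theorems for Bessel-like random walks. Electron. J. Probab. \textbf{16}, 1--44 (2011).

\bibitem{BGT} Bingham, N. H.; Goldie, C. M.; Teugels, J. L. \textsl{Regular Variation}. Cambridge University Press, 1987.

\bibitem{CMT} Caputo, P.; Martinelli, F.; Toninelli, F. L. Multi-level pinning problems for random walks and self-avoiding lattice paths. arXiv:1410.2694 (2014).

\bibitem{CDH} Collet, P.; Dunlop, F.; Huillet, T. Wetting transitions for a random line in long-range potential. arXiv:1411.5130 (2014).

\bibitem{Co} Coppel, W. A. \textsl{Stability and Asymptotic Behavior of Differential Equations}. Heath, 1965.

\bibitem{DT} Damanik, D.; Teschl, G. Bound states of discrete Schr\"odinger operators with super-critical inverse square potentials. arXiv:math/0509110 (2005).

\bibitem{DKW} Denisov, D.; Korshunov, D.; Wachtel, V. At the edge of criticality: Markov chains with asymptotically zero drift. arXiv:1612.01592 (2016).

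\bibitem{Fe} Feller, W. \textsl{An Introduction to Probability Theory and Its Applications, Vol. II}. Second edition, Wiley, 1971.

\bibitem{Gi} Giacomin, G. \textsl{Random Polymer Models}. Imperial College Press, 2007.

\bibitem{KW} Kasahara, Y.; Watanabe, S. Asymptotic behavior of spectral measures of Krein's and Kotani's strings. Kyoto J. Math. \textbf{50}, 623--644 (2010).

\bibitem{KL} Kroll, D. M.; Lipowsky, R. Universality classes for the critical wetting transition in two dimensions. Phys. Rev. B \textbf{28}, 5273--5280 (1983).

\bibitem{LN} Lipowsky, R.; Nieuwenhuizen, Th. M. Intermediate fluctuation regime for wetting transitions in two dimensions. J. Phys. A \textbf{21}, L89--L94 (1988).

\bibitem{Li} Lizama, C. Dimensional transition and spectral instability in lattice Hardy inequalities. arXiv:2610.14950 (2026).

\bibitem{Wo} Woess, W. \textsl{Random Walks on Infinite Graphs and Groups}. Cambridge University Press, 2000.
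\end{thebibliography}
\end{document}
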